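\documentclass[12pt,a4paper,leqno]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\pa}{{\mathsf a}}
\newcommand{\pb}{{\mathsf b}}
\newcommand{\pc}{{\mathsf c}}
\newcommand{\pe}{{\mathsf e}}
\newcommand{\pk}{{\mathsf k}}
\newcommand{\tom}{\tilde\omega}
\newtheorem{Defi}{Definition}[section]
\newtheorem{Rem}[Defi]{Remark}
\newtheorem{Prop}[Defi]{Proposition}
\newtheorem{Lemma}[Defi]{Lemma}
\newtheorem{Cor}[Defi]{Corollary}
\newtheorem{Thm}[Defi]{Theorem}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Maximally irregular fibrations of genus four}
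\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract}.
We extend M\"oller's prototype theorem for maximally irregularly fibred
surfaces to fibre genus $4$ and solve the underlying Schottky problem for
fixed parts of Picard number one. All these fibrations are pulled back from
an explicit family of surfaces over the elliptic curve $v^2=t^3-1$, whose
fibres are Pirola's cyclic triple covers of elliptic curves. For an arbitrary
fixed part the same conclusion holds if and only if the associated degree is
$3$, and if and only if the fibres have a vanishing theta-null. We also prove
that the associated degree is bounded in genus $4$.

{\bf Mathematics Subject Classification.} 14D06, 14J29, 14H42

{\bf Key words}. fibred surface, relative irregularity, fixed part,
Schottky problem, theta-null}
\end{quote}

\section*{Introduction}

Let $f:X\to B$ be a fibred surface with fibre genus $g$ and base genus $b$.
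Unless $X$ is birational to a product, its irregularity is at most $b+g-1$,
and $f$ is {\em maximally irregular} when this value is attained. The
Jacobians of the fibres then share an abelian subvariety $A$ of codimension
one, the fixed part. Its polarisation has type $(1,\dots,1,d)$, and $d$ is
called the associated degree.

For $g=2$ (Xiao \cite{Xi85}) and for $g=3$ (M\"oller \cite{Mo05}) every
$d\geq 3$ and a general $A$ occur, and all fibrations with a given fixed part
come from a single one, the {\em prototype}, by base change. Both results
use that Jacobians are dense in $A_g$. For $g=4$ they form a hypersurface,
and \cite{Mo05} closes with the problem of finding the fixed parts that occur.

Examples in genus $4$ are due to Pirola \cite{Pi92}: the cyclic triple covers
of elliptic curves with three branch points have three moduli, while their
Prym varieties have only two. The resulting curves in $A_4$ were studied by
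Frediani, Penegini and Porru \cite{FPP16} and by Grushevsky and M\"oller
\cite{GM15}, who computed their period matrices. General restrictions on
maximally irregular fibrations and on their tangent directions can be found
in \cite{BGN18}, \cite{CRZ19} and \cite{CFP24}. As far as we know, no
converse to Pirola's construction has been proved. Our main results can be
summarised in the following way.

\medskip\noindent
{\bf Theorems \ref{class}--\ref{bound}.} {\it
Let $X\to B$ be a maximally irregular fibration of genus $4$ with fixed part
$A$. If $A$ has Picard number one, or if $d=3$, or if the fibres have a
vanishing theta-null, then $X$ is obtained by base change from one of the
prototypes given by equation \eqref{proto} below. These all have the base
curve $v^2=t^3-1$, and their fibres are Pirola's curves.

Without any hypothesis on $A$, a prototype exists and $d$ is bounded by an
absolute constant.}
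\medskip

In particular, curves of geometric genus $4$ on an abelian threefold of
Picard number one move only by translation, unless they are cyclic triple
covers of elliptic curves and the threefold has multiplication by
$\QQ(\sqrt{-3})$. We expect that $d=3$ always holds, but we do not prove this;
Remark \ref{open} says what is left.

The proof follows the quadric containing the canonical model of a fibre. Its
equation is the derivative of an Abel--Jacobi map, so Hodge theory restricts
it, and for Picard number one it has to be a cone. This step uses the adjoint
forms of Collino and Pirola (\cite{CP95}, see also \cite{PZ03}) and is in the
spirit of the work of Nori \cite{No89} and Pirola \cite{Pi95} on generic
abelian varieties. For curves on a cone we turn the existence of a fixed part
into a system of differential equations for the coefficients, which we solve
completely.

We state the theorems in \S 1 and study the quadric in \S 2. In \S 3 we
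construct the prototypes, prove the classification and compute singular
fibres and invariants. The bound on $d$ is proved in \S 4.

\subsubsection*{Notation}
The ground field is $\CC$. Fibred surfaces are smooth, projective and
relatively minimal, and from now on {\em the fibre genus is $4$}. We write
$X'(d)=\HH/\Gamma(d)$ and $X(d)$ for its completion, $A^\vee$ for the dual
of $A$ and $\rho(A)$ for its Picard number. A non-hyperelliptic curve $C$ of
genus $4$ is identified with its canonical model, the complete intersection
of a cubic and a unique irreducible quadric $Q$. The quadric is a cone if and
only if $C$ has a vanishing theta-null. In this case it is the tangent cone
of the theta divisor at the corresponding point of order two.

\section{Prototypes in genus four}

Let $f:X\to B$ be maximally irregular, i.e.\ $q(X)=b+3$. The fixed part $A$
always carries the polarisation induced by the Jacobians. For a smooth fibre
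$C$ let $E\subset\Jac(C)$ be the elliptic curve complementary to $A$. The
inclusion of $E$ is the pullback by a covering $\pi:C\to E$ of degree
$d\geq2$. We use two facts from \cite{Mo05} (Prop.~1.7, Thm.~1.6 and
Lemma~2.3).
\begin{itemize}
\item[(M1)] $f$ is not isotrivial and its general fibre is not hyperelliptic.
\item[(M2)] For $d\geq3$ there is a universal family $J'(A,d)\to X'(d)$ of
principally polarised abelian fourfolds containing the polarised variety $A$.
Its monodromy around a cusp is the transvection in a primitive vector.
\end{itemize}

\begin{Defi} A maximally irregular fibration $S(A)\to B(A)$ is a {\em good
prototype} for $A$ if the maximally irregular fibrations with fixed part $A$
are exactly the relatively minimal models of its pullbacks by surjections
$B\to B(A)$.
\end{Defi}

This is the notion of \cite{Mo05}, for single surfaces. To write down
prototypes, put $\Delta=t^3-1$ and let $B_0$ be the elliptic curve
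$v^2=\Delta$. For $(\lambda,\mu,\nu)\in\CC^3$ let
\begin{gather*}
\pa=t^4+8t,\qquad \pb=t^6-20t^3-8,\\
\pc=\lambda(t^3+2)+3\mu t,\qquad \pe=\lambda(t^5-10t^2)-\mu(5t^3+4),\\
\pk=\lambda^2(t^4-4t)-6\lambda\mu t^2-3\mu^2+\nu\Delta,
\end{gather*}
and consider the curves
\begin{equation}\label{proto}
G(\xi,\eta)=\eta^3-3\pa\eta-2\pb+6\Delta(\pc\eta+\pe)\,\xi^3
-3\Delta^2\pk\,\xi^6=0
\end{equation}
on the quadric cone $\PP(1,1,2)$, where $\xi$ has weight $1$ and $\eta$ has
weight $2$. We call $(\lambda,\mu,\nu)$ {\em admissible} if this curve is
smooth, hence of genus $4$, for general $t$. The condition is open and holds
for $(0,0,1)$. For an admissible triple let $S(\lambda,\mu,\nu)\to B_0$ be
the fibred surface defined by \eqref{proto}.

\begin{Thm}\label{class}
For a maximally irregular fibration $f:X\to B$ of genus $4$ the following
conditions are equivalent:
\begin{itemize}
\item[i)] The associated degree is $d=3$.
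\item[ii)] The general fibre has a vanishing theta-null.
\item[iii)] For the general fibre, $\pi:C\to E$ is a cyclic triple covering.
\item[iv)] $X$ is the relatively minimal model of the pullback of some
$S(\lambda,\mu,\nu)$ by a surjection $B\to B_0$.
\end{itemize}
If the fixed part has Picard number one, these conditions are satisfied.
\end{Thm}

\begin{Thm}\label{protothm}
If $A$ is the fixed part of a maximally irregular fibration of genus $4$,
then $d\geq3$ and $A$ has a good prototype, whose base has degree at most two
over $X(d)$. The good prototypes obtained for $d=3$ are precisely the surfaces
$S(\lambda,\mu,\nu)\to B_0$.
\end{Thm}

\begin{Thm}\label{bound}
There is a constant $d_0$ such that every maximally irregular fibration of
genus $4$ has associated degree $d\leq d_0$.
\end{Thm}

\section{The quadric of a fibre}

Let ${\cal C}\to D$ be a family of smooth non-hyperelliptic curves $C_s$ of
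genus $4$ over a disc with coordinate $s$. Suppose that the Jacobians contain
a constant abelian subvariety $A$. In the first lemma we allow $\dim A=2$ as
well as $\dim A=3$. Sending $x\in C_s$ to the image of $6x-K_{C_s}$ under
$\Jac(C_s)\to A^\vee$ defines a map $u:{\cal C}\to A^\vee$. By means of $u^*$
we regard $W=H^0(A^\vee,\Omega^1)$ as a subspace of each $H^0(C_s,K)$.

A {\em lift} is a $1$-form $\sum g_j(s)\,u^*\omega_j+h(s)\,ds$ on $\cal C$,
with $\omega_j\in W$ and $g_j,h$ holomorphic. The exterior derivative of a
lift is the wedge product of $ds$ and another lift.

\begin{Lemma}\label{rigid}
Suppose that a basis of $W$ has lifts whose pairwise wedge products vanish.
Then every $C_s$ covers the normalisation of $u(C_0)$, a curve of genus at
least $\dim A$.
\end{Lemma}

\begin{pf}
Write the lifts as $u^*\omega_j+h_j(s)ds$. Translating $u$ by the integral of
$(h_j)$ gives a map $u':{\cal C}\to A^\vee$ of rank one, equal to $u$ on
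$C_0$. A neighbourhood of a point where $u|_{C_0}$ is an immersion is mapped
into $u(C_0)$. Hence $u'({\cal C})=u(C_0)$, and this curve generates $A^\vee$.
\end{pf}

For the rest of this section $f$ is maximally irregular and $D$ is a small
disc around a general point of $B$. The hyperplane $W\subset H^0(C,K)$
corresponds to the point $p=\PP(T_0E)$ of the canonical space. Given a basis
$(\omega_i)$ of $W$, possibly depending on $s$, and lifts $\tom_i$, define the
adjoint forms $\sigma_i\in H^0(C_s,K)$ by
$$\tom_j\wedge\tom_k=ds\wedge\sigma_i\qquad(i,j,k\ \text{in cyclic order}).$$
Adding $h_i\,ds$ to $\tom_i$ adds $h_j\omega_k-h_k\omega_j$ to $\sigma_i$.
In other words, changing the lifts changes $(\sigma_i)$ by an arbitrary
linear syzygy of the $\omega_i$. The element
$$\Psi=\sum\sigma_i\,\omega_i\in{\rm Sym}^2H^0(C_s,K)$$
is therefore independent of the lifts. A change of basis multiplies it by the
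determinant. The next lemma is close to \cite{CRZ19}, \S 5.

\begin{Lemma}\label{adjoint}
For general $s$ the element $\Psi$ is a non-zero equation of $Q$. The point
$p$ lies on $Q$ but not on $C$.
\end{Lemma}

\begin{pf}
In local coordinates on $\cal C$ we have $\tom_i=\omega_i+g_i\,ds$ and
$\sigma_i=g_j\omega_k-g_k\omega_j$. Thus $\Psi$ vanishes on $C$. If $\Psi=0$
for all $s$, we can change the lifts so that all $\sigma_i$ vanish. By Lemma
\ref{rigid} the fibres then cover a fixed curve of genus at least $3$. By
Riemann--Hurwitz they are isomorphic to it, contrary to (M1).

Since the $\omega_i$ vanish at $p$, we have $p\in Q$. If $p$ were a point of
$C$, the local formula would show that the $\sigma_i$ vanish at $p$ too. Then
$Q$, and with it $C$, would be singular at $p$.
\end{pf}

Let $\omega_E$ generate $\pi^*H^0(E,K_E)$, the orthogonal complement of $W$,
and write
\begin{equation}\label{split}
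\Psi=\omega_E\,\psi+\Psi_A,\qquad \psi\in W,\quad\Psi_A\in{\rm Sym}^2W.
\end{equation}
As $Q$ is irreducible, $\Psi_A\neq0$.

\begin{Prop}\label{hodge}
The curve $B$ is not rational. If $\rho(A)=1$, then $Q$ is a cone.
\end{Prop}

\begin{pf}
The rational map $u$ extends to a morphism $X\to A^\vee$. Consider
$$\alpha=f_*u^*:H^3(A^\vee,\QQ)\to H^1(B,\QQ),$$
a morphism of Hodge structures of type $(-1,-1)$. Take a constant basis
$\omega_1,\omega_2,\omega_3$ of $W$, orthonormal for
$\sqrt{-1}\int_C\omega\wedge\bar\omega'$, and the lifts $u^*\omega_i$. Write
$\sigma_i\equiv\sum_lT_{il}\,\omega_l$ modulo $\omega_E$, so that
$\Psi_A=\sum T_{il}\,\omega_i\omega_l$. The pushforward of
$u^*(\omega_j\wedge\omega_k\wedge\bar\omega_l)$ is a closed current of type
$(1,0)$, hence a holomorphic form on $B$. Integration over the fibres gives,
up to a universal non-zero constant,
$$\alpha(\omega_j\wedge\omega_k\wedge\bar\omega_l)=T_{il}\,ds
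\quad\text{on }D.$$
Since $\Psi_A\neq0$, we get $\alpha\neq0$, so $B$ is not rational.

The complexified kernel of $\alpha$ contains $H^{3,0}$ and $H^{0,3}$ and is
stable under the Hodge group of $H=H^1(A^\vee,\QQ)$. Suppose $\rho(A)=1$.
Then $A$ is simple, and by \cite{MZ99} (2.3) there are two cases. Either
$\End(A)=\ZZ$ and the Hodge group is $\Sp(H)$, or $\End(A)\otimes\QQ$ is an
imaginary quadratic field and the Hodge group is the full unitary group, of
signature $(2,1)$.

In the first case the primitive part of $\bigwedge^3H$ is irreducible and so
lies in $\Ker(\alpha)$. It contains $\omega_j\wedge\omega_k\wedge\bar\omega_i$.
Hence $T_{ii}=0$ in every orthonormal basis, which contradicts $\Psi_A\neq0$.

In the second case we choose the basis so that the eigenspaces of the field
are
$$H_+=\langle\omega_1,\omega_2,\bar\omega_3\rangle,\qquad
H_-=\langle\bar\omega_1,\bar\omega_2,\omega_3\rangle.$$
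They are dual under the polarisation, and the complexified Hodge group is
${\rm GL}(H_+)$. For a line or plane $P\subset H_+$ let $P^\perp\subset H_-$
be its annihilator. The line $\bigwedge^3(P\oplus P^\perp)$ equals $H^{3,0}$
for $P=\langle\omega_1,\omega_2\rangle$ and $H^{0,3}$ for
$P=\langle\bar\omega_3\rangle$. So it is killed by $\alpha$ for every $P$.

Taking $P=\langle\omega_1\rangle$ gives $T_{22}=0$. This holds for every
orthonormal basis of $\langle\omega_1,\omega_2\rangle$, hence
$T_{11}=T_{22}=T_{12}+T_{21}=0$. Next take
$P=\langle\omega_1+\epsilon\bar\omega_3,\omega_2\rangle$, with
$P^\perp=\langle\omega_3+\epsilon\bar\omega_1\rangle$. The coefficient of
$\epsilon$ gives $T_{13}+T_{31}=0$, and in the same way $T_{23}+T_{32}=0$.
Therefore $\Psi=\omega_E\psi+T_{33}\,\omega_3^2$ has rank at most three.
\end{pf}

We also need two consequences of the heat equation.

\begin{Lemma}\label{heat}
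Let $J_s$ be a non-constant family of principally polarised fourfolds
containing $A$, over a disc or over $\HH$. Let $\theta$ be the theta function
with a fixed even characteristic.
\begin{itemize}
\item[i)] If $\theta$ vanishes on $E_s$ for one value of $s$, then
$\theta(0)=0$ for all $s$.
\item[ii)] If for all $s$ we have $\theta(0)=0$ and $T_0E_s$ lies in the
kernel of the Hessian of $\theta$ at $0$, then $E_s$ lies in the singular
locus of $\{\theta=0\}$.
\end{itemize}
\end{Lemma}

\begin{pf}
Choose a symplectic basis $(\alpha_i,\beta_i)$ of $H_1(J_s,\ZZ)$ with
$\alpha_4\in H_1(E_s,\ZZ)$. Then $T_0E_s$ is the $z_4$-axis, and
$dz_1,dz_2,dz_3$ form a basis of the constant subspace $W$ of $H^1(J_s,\CC)$.
Their $\alpha$-periods are constant, hence so are their classes. Thus
$\tau_{44}$ is the only entry of the period matrix that varies. We have
$\partial_4^2\theta=4\pi\sqrt{-1}\,\partial\theta/\partial\tau_{44}$, where
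$\partial_i=\partial/\partial z_i$.

In i) all derivatives of $\theta(0)$ with respect to $\tau_{44}$ therefore
vanish at one point. In ii) we differentiate
$\partial_4\partial_i\theta(0)=0$ and get
$\partial_4^n\partial_i\theta(0)=0$ for all odd $n$. For even $n$ this holds
by parity. So the gradient of $\theta$ vanishes along the $z_4$-axis.
\end{pf}

\begin{Cor}\label{vertex}
For the general fibre, $p$ is a smooth point of $Q$. Moreover $d\geq3$.
\end{Cor}

\begin{pf}
The theta divisor of a non-hyperelliptic curve of genus $4$ has at most two
singular points, so the first claim follows from Lemma \ref{heat} ii). If
$d=2$, the involution of $\pi$ fixes $\omega_E$, acts by $-1$ on $W$ and
preserves $Q$. As $\Psi_A\neq0$, this forces $\psi=0$ in \eqref{split}. Then
$Q$ is singular at $p$.
\end{pf}

\section{Construction and classification of the prototypes}

We begin with the existence statement, which uses Torelli's theorem in the
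same way as \cite{Mo05}, \S 3.

\begin{Lemma}\label{exist}
The fixed part $A$ of a maximally irregular fibration has a good prototype
$S(A)\to B(A)$. The map $B(A)\to X(d)$ has degree at most two. Over the
locus $U\subset X'(d)$ of non-hyperelliptic Jacobians it is \'etale and the
fibres of $S(A)$ are smooth.
\end{Lemma}

\begin{pf}
By (M1), (M2) and Cor.~\ref{vertex}, $U$ is open and dense. The Torelli map
from the stack of non-hyperelliptic curves is an \'etale double covering of a
locally closed substack of the stack of principally polarised abelian
varieties (\cite{OS80}). Hence the triples $(z,C,\iota)$, with $z\in U$ and
$\iota$ a polarised isomorphism from $\Jac(C)$ to the fibre over $z$, form an
\'etale double covering $B'\to U$ that carries a family of curves. The
involution $\iota\mapsto-\iota$ does not change the curve. If $B'$ is
disconnected we can therefore discard one component. Let $S(A)\to B(A)$ be
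the relatively minimal completion.

By (M2) every fibration with fixed part $A$ is generically a pullback of this
family. Conversely, the Jacobians of any pullback contain $A$ and are not
constant, so its fixed part is $A$.
\end{pf}

\begin{Prop}\label{three}
If $d=3$, the general fibre has a vanishing theta-null.
\end{Prop}

\begin{pf}
Every fibre $J$ of $J'(A,3)$ lies in the closure of the Jacobian locus, so it
is a Jacobian or a polarised product. By Lemma \ref{heat} i) it suffices to
find one $J$ with an even theta function that vanishes on $E$.

Suppose some $J$ is the Jacobian of a hyperelliptic curve $C$. For a suitable
origin the hyperelliptic involution induces $-1$ on $E$, so it preserves the
four fibres of $\pi$ over $E[2]$. There are only ten Weierstrass points. Hence
one of these fibres has the form $\kappa=w+g^1_2$ with $w$ a Weierstrass
point. This is an even theta characteristic, and every element of
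$\kappa+\pi^*\Pic^0(E)$ is a fibre of $\pi$, hence effective.

Suppose some $J$ is a product $J_1\times J_2$. The two polarisations have
degrees $d_1+d_2=3$ on $E$, and we may assume $d_2\in\{0,2\}$. It is enough
to find an odd theta function on $J_2$ vanishing on the image of $E$, since
we can multiply it by an odd theta function on $J_1$. For $d_2=0$ any one
will do. For $d_2=2$ the image of $E$ in $J_1$ is principally polarised and
splits off, so we may assume $\dim J_2=3$. The image of $E[2]$ in $J_2[2]$ is
isotropic of dimension at most two. Hence it is annihilated by the quadratic
form of some odd characteristic. The corresponding line bundle pulls back to
the totally symmetric bundle ${\cal O}_E(2\cdot0)$, which has no non-zero
odd section.

It remains to treat the case $U=X'(3)$. Then Lemma \ref{exist} gives a smooth
family over an \'etale covering of $X'(3)$, whose variation of Hodge
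structures is the sum of a constant one and a maximal Higgs one of rank two.
By \cite{Mo11}, \S\S 1--2, it defines a curve in $M_4$ that is both a Shimura
and a Teichm\"uller curve. By the main theorem of that paper the only such
curve is given by $y^6=x(x-1)(x-t)$. Here the forms $dx/y^3$, $dx/y^4$,
$dx/y^5$ satisfy a quadratic relation of rank three.
\end{pf}

The following normal form is the central step. A dot denotes $d/ds$.

\begin{Prop}\label{normal}
Suppose that $Q$ is a cone for the general fibre. Then near a general point
of $B$, and for a suitable coordinate $s$, the fibres have equations
$$F=y^3+(a_3x^3+a_0)\,y+b_6x^6+b_3x^3+b_0=0$$
such that $W=\langle1,x,y\rangle\,dx/F_y$ and
\begin{equation}\label{ode}
\dot a_0=18b_0,\quad\dot b_0=-4a_0^2,\quad\dot a_3=9b_3,\quad
\dot b_3=-5a_0a_3,\quad\dot b_6=-a_3^2.
\end{equation}
\end{Prop}

\begin{pf}
We construct a vector field on the total space (Step 1), determine the
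leading terms of the equation (Step 2) and then the remaining ones (Step 3).
The disc is shrunk whenever necessary.

{\it Step 1:} By Cor.~\ref{vertex} there is a basis $\omega_0,\dots,\omega_3$
of $H^0(C_s,K)$, holomorphic in $s$, with
$$W=\langle\omega_0,\omega_1,\omega_2\rangle,\qquad
Q=\{\omega_1^2=\omega_0\omega_3\}.$$
Put $x=\omega_1/\omega_0$ and $y=\omega_2/\omega_0$, with weights $1$ and $2$.
The curve misses the vertex, so it has an equation $F(x,y,s)$ of weighted
degree $6$, monic of degree three in $y$. After a common rescaling of the
$\omega_i$ we have $\omega_0=dx/F_y$. The divisor of this form is twice the
polar divisor of $x$. Since $p\notin C$, the coefficient $b_6$ of $x^6$ is
not zero.

By Lemma \ref{adjoint} we have $\Psi=c\,(\omega_1^2-\omega_0\omega_3)$ with
$c=c(s)\neq0$. We can thus choose the lifts so that
$(\sigma_0,\sigma_1,\sigma_2)=(-c\,\omega_3,c\,\omega_1,0)$. This gives
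$$\tom_1=x\,\tom_0,\qquad\tom_2=y\,\tom_0+cx\,ds.$$
We also have $d\tom_i=\ell_i\,ds\wedge\tom_0$, where each $\ell_i$ is a linear
combination of $1,x,y$ with coefficients depending on $s$. Let $\partial$ be
the meromorphic vector field with $\partial s=1$ and $\tom_0(\partial)=0$.
Then $dx=(\partial x)\,ds+F_y\,\tom_0$, and differentiating the last two
equations yields
\begin{equation}\label{field}
\partial x=\ell_1-x\ell_0,\qquad\partial y=\ell_2-y\ell_0+cF_y.
\end{equation}
The shape of \eqref{field} is preserved by a change of $s$, and by replacing
$x$ with an affine function of $x$ and $y$ with an affine function of $x,y$,
both depending on $s$. Since $\partial$ is tangent to the surface,
\begin{equation}\label{tangent}
\dot F+(\ell_1-x\ell_0)F_x+(\ell_2-y\ell_0+cF_y)F_y\equiv0\pmod F.
\end{equation}

{\it Step 2:} Write the part of weight $6$ of $F$ as $x^6P(z)$ with $z=y/x^2$.
Then $P$ is a monic cubic and $P(0)=b_6\neq0$. Let $\beta$ be the coefficient
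of $y$ in $\ell_0$. The terms of weight $8$ in \eqref{tangent} show that $P$
divides $P'\,(cP'+\beta z^2)$. Hence $cP'+\beta z^2$ vanishes at every root
of $P$.

Suppose that $P$ has a multiple root for all $s$. Then $\beta=0$, so every
root is multiple and $P$ is a cube. Consequently $C_s$ has a single point
over $x=\infty$. There $x$, $y$ and $F_y=dx/\omega_0$ have poles of orders
$3$, $6$ and $10$. Use $\zeta=x^{-1/3}$ and $s$ as local coordinates. By
\eqref{field} the pole of $\partial x$ has order at most $6$. So the pole of
$\partial\zeta$ has order at most $2$, and that of $\partial y$ has order at
most $9$. But the second equation of \eqref{field} gives $\partial y$ a pole
of order $10$, a contradiction.

Thus $P$ has three distinct roots and $cP'+\beta z^2=0$. This means
$P=z^3+b_6$ and $\beta=-3c$.

{\it Step 3:} The coefficient of $y^2$ in $F$ now has degree at most one in
$x$, and a permitted substitution removes it. So
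$$F=y^3+a\,y+b,\qquad a=\sum_{i\leq3}a_ix^i,\quad b=\sum_{i\leq6}b_ix^i.$$
Since $\beta\neq0$, a translation of $x$ removes the term in $y$ from
$\ell_1$. Then \eqref{field} reads
$$\partial x=3cxy+q(x),\qquad\partial y=6cy^2+r(x)\,y+ca+n(x),$$
where $q=q_2x^2+q_1x+q_0$, $r=q_2x+r_0$ and $\deg n\leq1$. Multiplying $x$
and $y$ by functions of $s$ we achieve $q_1=r_0=0$. Changing $s$ we then
achieve $c=1$. Reduce \eqref{tangent} modulo $F$. The coefficients of $y^2$,
$y$ and $1$ give
\begin{align}
xa'-3a+n&=0,\label{e2}\\
\dot a+3xb'-18b+qa'-2ra&=0,\label{e1}\\
\dot b+qb'-3rb+a(a+n)&=0,\label{e0}
\end{align}
where a prime denotes $d/dx$. From \eqref{e2} we get $a_2=0$ and
$n=2a_1x+3a_0$. The coefficient of $x^7$ in \eqref{e0} is $3q_2b_6$, so
$q_2=0$ and $r=0$. The coefficient of $x^5$ in \eqref{e1} gives $b_5=0$. That
of $x^5$ in \eqref{e0} is then $6q_0b_6$, so $q=0$. Now \eqref{e1} says
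$\dot a_i=3(6-i)b_i$, whence $b_4=b_2=0$. The coefficient of $x^2$ in
\eqref{e0} becomes $3a_1^2$, so $a_1=b_1=0$. What remains of \eqref{e1} and
\eqref{e0} is \eqref{ode}.
\end{pf}

\begin{Lemma}\label{solve}
The families of smooth curves defined by solutions of \eqref{ode} are, up to
rescaling $x$ and $y$, the local pieces of the families \eqref{proto}.
\end{Lemma}

\begin{pf}
The quantity $4a_0^3+27b_0^2$ is constant along a solution. It is not zero,
because $F_x$ vanishes for $x=0$ and the curve is smooth. The substitution
$(a_i,b_i,s)\mapsto(k^2a_i,k^3b_i,s/k)$ preserves \eqref{ode} and only
rescales $y$. So we may assume $4a_0^3+27b_0^2=-1/432$.

With primes now denoting $d/dt$, the polynomials of \S 1 satisfy
\begin{gather*}
\pa^3-\pb^2=64\Delta^3,\qquad\Delta\pa'-3t^2\pa=\pb,\qquad
\Delta\pk'-3t^2\pk=\pc^2,\\
4\Delta\pc'-9t^2\pc=3\pe,\qquad4\Delta\pe'-15t^2\pe=5\pa\pc.
\end{gather*}
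Take the coordinate $s$ on $B_0$ with $ds=dt/v$. These identities say that
\begin{equation}\label{sol}
a_0=-\frac{\pa}{48v^2},\quad b_0=-\frac{\pb}{864v^3},\quad
a_3=\frac{\pc}{v^{3/2}},\quad b_3=\frac{\pe}{12v^{5/2}},\quad
b_6=-\frac{\pk}{v^2}
\end{equation}
solves \eqref{ode} and has $4a_0^3+27b_0^2=-1/432$. The first two functions
map $B_0$ onto the completion of this cubic curve, and their poles are the
points with $v=0$ or $t=\infty$. The linear map
$(\lambda,\mu)\mapsto(\pc,\pe)$ has determinant $-8\Delta^2$, and $\nu$ adds
an arbitrary constant to $b_6$. Hence \eqref{sol} attains all initial values
and gives all solutions. Finally the substitution $\eta=12vy$,
$v^{3/2}\xi^3=24x^3$ turns $1728v^3F$ into $G$.
\end{pf}

\begin{Prop}\label{converse}
For every admissible triple, $S(\lambda,\mu,\nu)\to B_0$ is maximally
irregular, satisfies condition iii) of Thm.~\ref{class}, and is isomorphic
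to the prototype $S(A)\to B(A)$ of its fixed part.
\end{Prop}

\begin{pf}
Use the local model \eqref{sol} and the vector field
$$\partial=\partial_s+3xy\,\partial_x+(6y^2+a_3x^3+4a_0)\,\partial_y.$$
By \eqref{ode} we have $\partial F=18yF$, and the divergence of $\partial$ is
$15y$. The Lie derivative of the Poincar\'e residue $\omega_0=dx/F_y$ is
therefore $-3y\omega_0$. Those of $x\omega_0$ and $y\omega_0$ are $0$ and
$dx+3a_0\omega_0$. As $H^1(C)$ injects into the cohomology of the affine
part of $C$, the Gauss--Manin connection is given by
$$\nabla\omega_0=-3y\omega_0,\qquad\nabla(x\omega_0)=0,\qquad
\nabla(y\omega_0)=3a_0\omega_0.$$
So $(\dot h/3+hy)\omega_0$ is flat if $\ddot h=-9a_0h$. This equation has the
solutions $v^{-1/2}$ and $tv^{-1/2}$. In terms of $\varpi=d\xi/G_\eta$ we
obtain, up to constant factors, the flat forms
$$\phi_0=v^3\xi\,\varpi,\qquad\phi_1=v(\eta-3t^2)\,\varpi,\qquad
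\phi_2=v(t\eta+t^3-4)\,\varpi.$$
They are single-valued on $B_0$, so the irregularity is at least $1+3$.

The tangent plane of $Q$ at the common zero of the $\phi_i$ is given by
$\varpi$, that is by
$$\phi_2-t\phi_1=4v^3\varpi.$$
It moves with respect to a flat basis, so the fibration is not a product.
Hence it is maximally irregular, with $W=\langle\phi_0,\phi_1,\phi_2\rangle$.
This is the sum of the non-trivial eigenspaces of
$\xi\mapsto e^{2\pi\sqrt{-1}/3}\xi$. Thus $\pi$ is the quotient by this
automorphism.

By Lemma \ref{exist} the fibration is induced by a map
$\varphi:B_0\to B(A)$. The position of the tangent plane in $\PP(W)$ is a
function on $B(A)$, so $t:B_0\to\PP^1$ factors through $\varphi$. Since $t$
has degree two and $B(A)$ is not rational (Prop.~\ref{hodge}), $\varphi$ is
an isomorphism.
\end{pf}

\begin{pf}[Proof of Thms.~\ref{class} and \ref{protothm}]
Prop.~\ref{three} gives i) $\Rightarrow$ ii). Assume ii). By
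Prop.~\ref{normal} and Lemma \ref{solve}, a general fibre of $f$ together
with the subspace $W$ is isomorphic to a fibre of some $S(\lambda,\mu,\nu)$
with its subspace $W$. As $W$ determines $E$ and hence $A$, the two
fibrations have the same fixed part. Now Prop.~\ref{converse} gives iv). It
also gives iv) $\Rightarrow$ iii), and iii) $\Rightarrow$ i) is clear. If
$\rho(A)=1$, then ii) holds by Prop.~\ref{hodge}. This proves
Thm.~\ref{class}. Together with Cor.~\ref{vertex}, Lemma \ref{exist} and
Prop.~\ref{converse} it implies Thm.~\ref{protothm}.
\end{pf}

\subsection*{Singular fibres and invariants}

\begin{Cor}
Let $f:X\to B$ be maximally irregular with simple fixed part. Let $m$ be the
degree of $B\to X(d)$ and $t(d)$ the number of cusps of $X(d)$. Then $f$ is
semistable. Its singular fibres are those over the cusps, and their stable
models are irreducible with one node. Moreover
$$\chi({\cal O}_X)=\frac{m\,d\,t(d)}{12}+3(b-1),\qquad
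K_X^2=m(d-1)\,t(d)+24(b-1).$$
In particular, if $\rho(A)=1$, then $K_X^2=8\chi({\cal O}_X)$, and the
prototype has
$$K^2=16,\qquad c_2=8,\qquad p_g=5,\qquad q=4.$$
\end{Cor}

\begin{pf}
The local monodromies are unipotent by (M2), so $f$ is semistable
(\cite{DM69}, Thm.~2.4). Let $C$ be the stable model of a singular fibre.
The specialisation $A\to\Pic^0(C)$ is injective on torsion points, hence
injective. As $A$ is simple, $C$ has a component whose normalisation $C_1$
has genus $3$. Either $C$ is irreducible with one node, or it is $C_1$ with a
tail of arithmetic genus one. In the second case $\Pic^0(C)$ is the product
of $\Jac(C_1)$ and a group of dimension one. Then $A=\Jac(C_1)$ and $d=1$,
which is impossible.

So the singular fibres are those with non-trivial monodromy. By (M2) and the
Picard--Lefschetz formula, the number of nodes of such a fibre of $X$ is the
ramification index of $B\to X(d)$. Hence there are $m\,t(d)$ nodes in total.
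The bundle $f_*\omega_{X/B}$ is the sum of a trivial bundle and the pullback
of the Hodge bundle of $X(d)$, which has degree $d\,t(d)/12$. Noether's
formula now gives the invariants. For the prototypes with $d=3$ we have
$t(3)=4$, $m=2$ and $b=1$.
\end{pf}

\section{The locus of fixed parts}

A weakly special subvariety of $A_4$ is the image of an orbit
$M(\RR)^+\tau$ in the Siegel half space. Here $M\subset\Sp_{8,\QQ}$ is its
connected algebraic monodromy group, which is semisimple and normalised by
the Hodge structure at $\tau$. We use the following consequence of Ullmo's
finiteness theorem (\cite{Ul14}, Th\'eor\`eme 4.1; see also \cite{DR18},
Prop.~6.3, together with \cite{MPT19}):
\begin{quote}
The groups $M$ of the maximal weakly special subvarieties of a given closed
subvariety of $A_4$ form finitely many $\Sp_8(\ZZ)$-conjugacy classes.
\end{quote}

\begin{pf}[Proof of Thm.~\ref{bound}]
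Let $C$ be a general fibre, $L=H_1(C,\QQ)$ and $L_E=H_1(E,\QQ)\subset L$.
The image of $X'(d)$ in $A_4$ is a weakly special curve with group
$M_0=\Sp(L_E)$. It lies in a maximal weakly special subvariety $Z$ of the
closure of the Jacobian locus, with group $M\supset M_0$. We claim that $M_0$
is normal in $M$. A semisimple group has finitely many connected normal
subgroups, so the claim leaves finitely many possibilities for $L_E$ up to
$\Sp_8(\ZZ)$. This suffices, since $d$ is the intersection number of an
oriented basis of $L_E\cap H_1(C,\ZZ)$.

Let $\mathfrak n$ be the ideal of ${\rm Lie}(M)_\CC$ generated by
${\rm Lie}(M_0)$. It is spanned by the maps
$N_\delta:x\mapsto(x,\delta)\delta$, where $\delta$ runs through the
irreducible set $M(\CC)\cdot(L_{E,\CC}\smallsetminus0)$. The span $L'$ of
these $\delta$ is defined over $\QQ$. As $\mathfrak n$ is semisimple, $L'$ is
a symplectic subspace and a direct sum of simple $\mathfrak n$-modules. Each
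$N_\delta$ has rank one, so each $\delta$ lies in one of the summands. By
irreducibility it is always the same summand. Hence $L'$ is simple, and
$\mathfrak n=\mathfrak{sp}(L')$ by \cite{De74}, Lemme 5.11. We have to show
that $L'=L_E$.

The Hodge structure normalises $\mathfrak n$, so $L'$ belongs to an abelian
subvariety of $\Jac(C)$. Let $V'$ be its tangent space and $A_1$ the
complementary subvariety. Then $Z$ contains all deformations of $\Jac(C)$
that contain $A_1$. They form a family with tangent space ${\rm Sym}^2V'$.
Since the equation of $Q$ spans the conormal space of the Jacobian locus, we
get $\PP(V')\subset Q$, and so $\dim V'\leq2$.

Suppose $\dim V'=2$. We then have a three-dimensional family of curves whose
Jacobians contain the fixed surface $A_1$. Apply the notation of Lemma
\ref{rigid} to $A_1$ and to any disc through $C$ in this family. On each
curve the line $\PP(V')\subset Q$ cuts out a divisor $R$ of degree three, and
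$W=H^0(K-R)$. For lifts of a basis $\omega_1,\omega_2$ of $W$ write
$\tom_1\wedge\tom_2=ds\wedge\sigma$. Locally $\sigma=g_1\omega_2-g_2\omega_1$,
so $\sigma$ vanishes on $R$ and lies in $W$. We can therefore change the
lifts so that $\sigma=0$. By Lemma \ref{rigid} all curves of the family near
$C$ cover one fixed curve of genus at least two. Such coverings have at most
two branch points, hence at most two moduli. This contradiction shows
$\dim V'=1$, i.e.\ $L'=L_E$.
\end{pf}

\begin{Cor}
The fixed parts of maximally irregular fibrations of genus $4$, for all $d$
together, form finitely many irreducible algebraic families. Those with $d=3$
form one irreducible family, parametrised by the admissible triples. All the
others have Picard number at least two.
\end{Cor}

\begin{pf}
Fix $d$. After adding a level structure, the families (M2) vary algebraically
with $A$ (\cite{Mo05}, \S 4). By the construction in Lemma \ref{exist}, $A$
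occurs if and only if the image of $X'(d)$ lies in the closure of the
Jacobian locus and contains a non-hyperelliptic Jacobian. This condition is
locally closed. Now apply Thms.~\ref{class}--\ref{bound}.
\end{pf}

\begin{Rem}\label{open}{\rm
We do not know whether any other fixed parts exist. A maximally irregular
fibration of genus $4$ that does not come from \eqref{proto} would have
$4\leq d\leq d_0$, and its general fibre would lie on a smooth quadric. Its
fixed part would either be non-simple or have real multiplication by a cubic
field. For such $A$ the Hodge group is too small for the argument of
Prop.~\ref{hodge}. Our proof also gives no explicit value for $d_0$.}
\end{Rem}

\end{document}
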